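\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{{\bf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\ga}{\alpha}
\newcommand{\go}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cC}{{\cal C}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\ww}{{\sf w}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}
\title{Upper tails for cliques with a square-root error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\xi$ count the copies of $K_k$ in $G(n,p)$, and let $\Phi$ be the mean-field cost of raising its expectation to $m$. For $p\geq n^{-2/(k-1)}$ and $(1+\eta)\E\xi\leq m\leq(1-\eta)\binom nk$ we prove
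$$-\log\Pr(\xi\geq m)=\Phi+O(\sqrt{\Phi}\,\log^{C}n),$$
except in a band of densities beginning near $n^{-1/(k-1)}$. The square root is best possible. Inside the band we obtain a power saving, and show that for $k\geq 6$ the square-root bound is false there.
\end{abstract}

\section{Introduction}

Fix $k\geq3$ and $\eta>0$. Let $\xi$ be the number of copies of $K_k$ in $G(n,p)$, and $\mu=\E\xi$. Our subject is
$$\Psi=-\log\Pr(\xi\geq m).$$
We assume throughout that $n$ is large, that $m$ is an integer, and that
\begin{equation}\label{range}
p\geq n^{-2/(k-1)},\qquad (1+\eta)\mu\leq m\leq(1-\eta)\tbinom nk .
\end{equation}

For $m=\lceil(1+\delta)\mu\rceil$ with $\delta$ fixed, Janson, Oleszkiewicz and Ruci\'nski \cite{JOR} found $\Psi$ to within a factor $O(\log(1/p))$. This factor was removed for triangles in \cite{Chat,DK3}, and for all cliques by DeMarco and Kahn \cite{DK}, who showed that $\Psi$ has order
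$$\min\{n^2p^{k-1}\log(1/p),\,\mu\}.$$

The leading constant comes from a variational problem. For an array $W=(W_e)$ indexed by the pairs from $[n]$, put
$$X(W)=\sum_{|Q|=k}\ \prod_{e\sub Q}W_e,\qquad I(W)=\sum_e i_p(W_e),$$
where $i_p(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$. The {\em mean-field} prediction for $\Psi$ is
$$\Phi=\min\{I(W):0\leq W\leq1,\ X(W)\geq m\}.$$
That $\Psi\sim\Phi$ was proved for fixed $p$ by Chatterjee and Varadhan \cite{CV}, and for $p\geq n^{-c}$ by Chatterjee and Dembo \cite{CD}. Lubetzky and Zhao \cite{LZ} found the asymptotics of $\Phi$ for $p\to0$. The quantitative theory begun in \cite{CD} was improved in \cite{Eld,CoD,Aug1,Aug2,CDP}, but its error terms are useful only above $p=n^{-1/(k-1)}$. Even for triangles and fixed $p$, the complexity term in \cite{Aug2} has order $n^{3/2}$, that is, $\Phi^{3/4}$.

Harel, Mousset and Samotij \cite{HMS} then determined $\Psi$ up to a factor $1+o(1)$ for all $p\to0$ with $np^{(k-1)/2}\gg(\log n)^{1/(k-2)}$, and also in the Poisson range below this. (See \cite{BB,CHMS} for graphs other than cliques.) In the former range they showed in particular that
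\begin{equation}\label{hms}
\frac{\Psi}{n^2p^{k-1}\log(1/p)}=o(1)+\begin{cases}
\delta^{2/k}/2&\mbox{if $np^{k-1}\to0$,}\\
\min\{\delta^{2/k}/2,\delta/k\}&\mbox{if $np^{k-1}\to\infty$.}
\end{cases}
\end{equation}
The two constants correspond to planting a clique and to planting {\em hubs}, vertices of very large degree.

Here we ask how large $\Psi-\Phi$ really is. Set
$$s=(k!\,m)^{1/k},$$
so that $s=\Theta(np^{(k-1)/2})$ when $m=O(\mu)$. We will see that $\Phi$ lies between $\Omega(s^2)$ and $O(s^2\log n)$.

\begin{thm}\label{main}
There are $c,C>0$, depending only on $k$ and $\eta$, such that under \eqref{range},

\mn
{\rm (a)} $|\Psi-\Phi|\leq s^{2-c}\log^Cn$;

\mn
{\rm (b)} $|\Psi-\Phi|\leq s\log^Cn$, unless
\begin{equation}\label{band}
n^{-1/(k-1)}\log^{-C}n<p<n^{-1/(2k-3)}\quad\mbox{and}\quad m<\mu\log^Cn.
\end{equation}
\end{thm}

One might hope to lower the power of $s$ in (b), or to do without the exception. Neither is possible in general.

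\begin{thm}\label{sharp}
{\rm (a)} For each $k\geq3$ there is a $p=p(n)$ for which, with $m=2\mu$, \eqref{band} fails, $s=n^{\Omega(1)}$ and $\Phi-\Psi=\Omega(s\log n)$.

\mn
{\rm (b)} If $k\geq6$, $\gamma>0$ is fixed and $np^{k-1}=k$, then for some $m\in[2\mu,3\mu]$,
$$\Phi-\Psi\geq s^{2-4/(k-1)-\gamma}.$$
\end{thm}

We also get a polynomial rate in \eqref{hms}.

\begin{cor}\label{rate}
Fix $\delta,\eps>0$ and let $m=\lceil(1+\delta)\mu\rceil$. If $n^{-2/(k-1)+\eps}\leq p\leq n^{-\eps}$ and $np^{k-1}\notin[n^{-\eps},n^\eps]$, then the $o(1)$ in \eqref{hms} is $O(n^{-c})$ for some $c=c(k,\delta,\eps)>0$.
\end{cor}

\noindent
{\em Remarks.}
1. The main case of Theorem \ref{main}(b) is $m=O(\mu)$ and $p\geq n^{-1/(2k-3)}$, where hubs and cliques compete. For polynomially small $p$ the error is then far below the cost, $n\log(1/p)$, of a single hub. The theorem also covers fixed $p$ and unbounded $m/\mu$. It says nothing when $s$ is less than a fixed power of $\log n$, and there it does not recover \cite{DK,HMS}.

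\mn
2. Several ingredients are borrowed. The soft cutoff in Section \ref{Red} follows \cite{CD}, and spectral coverings were used in \cite{CD,CoD,Aug1}. Lemma \ref{mom} is the moment argument of \cite{JOR} in the conditional form of \cite{HMS}, and our ``frames'' are modeled on the structure of the cores in \cite{HMS}. Entropic comparison with product measures appears in \cite{Eld,Aus,KS}, and the use of Finner's inequality follows \cite{LZ}. The main new point is to keep the relative entropy between a conditioned law and the product of its marginals, and to let it pay for nearly all the nonlinearity of $X$.

\medskip
Section \ref{Red} reduces Theorem \ref{main} to a bound on an exponential moment, proved in Sections \ref{LD}--\ref{Pslack}, and a deterministic statement, proved with Corollary \ref{rate} in Section \ref{Pvar}. Theorem \ref{sharp} is proved in Section \ref{Psharp}, and Section \ref{CR} lists some open questions.

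\section{Reduction}\label{Red}

From now on
$$d=\tbinom k2,\quad t=\log(1/p),\quad \ell=\log n,\quad \pi=p^{(k-1)/2},\quad h=\frac{s^2}n,\quad \tau=\frac{n(n\pi)^{k-2}}{(k-1)!}.$$
(A vertex of full degree creates about $\tau$ cliques.) Constants, explicit or implied, may depend on $k$ and $\eta$, and $C$ may change from line to line. We identify a graph with its indicator array, so $\xi=X(G(n,p))$. We write $\pa_e$ for the derivative in coordinate $e$, $\vee$ for entrywise maximum, and $W[A]$ for the restriction of $W$ to the pairs in $A$.

By \eqref{range} we have $p\leq1-\Omega(1)$, $t\leq\ell$, $n\pi\geq1$ and
\begin{equation}\label{srange}
(1+\Omega(1))n\pi\leq s\leq(1-\Omega(1))n.
\end{equation}
Planting a clique on $\min\{n,\lceil s\rceil+k\}$ vertices shows that $\Phi$ and $\Psi$ are $O(s^2t)$, and at most $s^2t$ when $s$ is large.

One direction of Theorem \ref{main} is a standard change of measure. We allow a little dependence for use in Section \ref{Psharp}.

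\begin{prop}\label{tilt}
Partition the pairs into blocks of size at most two. Let $\nu$ be a law on graphs under which the blocks are independent and $\E_\nu X\geq m$. If its relative entropy $D$ with respect to $G(n,p)$ is $O(s^2\ell)$, then $\Psi\leq D+O(s\ell^2)$. In particular $\Psi\leq\Phi+O(s\ell^2)$.
\end{prop}

\begin{proof}
Since $m\leq m-1+n^k\nu(X\geq m)$, we have $\nu(X\geq m)\geq n^{-k}$. Under $\nu$ the log-likelihood ratio has mean $D$ and is a sum of independent terms, each bounded above by $O(\ell)$. Their second moments sum to $O(\ell D)$, because
$$x\log^2x=O((1+\log^+x)(x\log x-x+1)).$$
By the one-sided Bernstein inequality \cite[Section 2.7]{BLM}, the sum exceeds $D+Cs\ell^2$ with probability at most $n^{-k}/2$. Hence $\Pr(\xi\geq m)\geq\frac12n^{-k}\exp[-D-Cs\ell^2]$.
\end{proof}

For the other direction we use a large constant $C_0$ and a parameter $L$ with
\begin{equation}\label{Lrange}
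L\geq\ell^2,\qquad s\geq L^{C_0}.
\end{equation}
Set $\gl=Ls^{2-k}$, $\gl_0=L^{-k-1}s^{2-k}$, $T=(Ls)^k$ and
$$\phi(x)=\min\{\gl(x-m),\ \gl_0(x-m),\ \gl_0(T-m)\}.$$
Then $\phi$ is concave, nondecreasing and $\gl$-Lipschitz, with $\phi(m)=0$ and $\phi\leq s^2/L$. Let
$$Z=\E e^{\phi(\xi)},\qquad J(W)=I(W)-\phi(X(W)),\qquad\Phi_L=\min_{0\leq W\leq1}J(W).$$
Clearly $\Psi\geq-\log Z$ and $\Phi_L\leq\Phi$. Hubs will play a role only if
\begin{equation}\label{hub}
s\leq L^5n\pi\quad\mbox{and}\quad h\geq L^{-9}.
\end{equation}

\begin{thm}\label{free}
Assume \eqref{Lrange}. Let $H=np^2/h^2$ if \eqref{hub} holds, and $H=0$ otherwise. Then
$$-\log Z\geq\Phi_L-L^C(s+H).$$
\end{thm}

\begin{prop}\label{var}
Assume \eqref{Lrange}.

\mn
{\rm (a)} If $s\leq n/2$, then $\Phi-\Phi_L=O(s^2t(t/L)^{2/k})$.

\mn
{\rm (b)} There are constants $C_1,C$ such that if $L=\ell^{C_1}$ and \eqref{band} fails, then $\Phi-\Phi_L\leq s\ell^C$.
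\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{tilt} we need only lower bounds on $\Psi$. For (b) take $L=\ell^{C_1}$. If $s<L^{C_0}$, then $\Phi=O(s^2\ell)$ is already within the permitted error. Otherwise it suffices to show $H\leq s$. If \eqref{hub} holds, then $m<\mu\ell^C$ and $p>n^{-1/(k-1)}\ell^{-C}$ for a suitable $C$. So the failure of \eqref{band} means $p\geq n^{-1/(2k-3)}$. Then $h\geq np^{k-1}\geq p^{2-k}$, whence $H\leq np^{2k-2}\leq s$.

For (a) we may now assume \eqref{band}, so that $n^{1/3}\leq s\leq n/2$ and $p\leq n^{-1/(2k-3)}$. Take $L=n^{c'}$ with $c'$ a small constant. Since $H\leq L^{27}s^2p^2$, the errors in Theorem \ref{free} and Proposition \ref{var}(a) are both at most $s^2n^{-\Omega(1)}$.
\end{proof}

\section{Large deviations}\label{LD}

We will use the bound $\Pr({\rm Bin}(N,p)\geq x)\leq(eNp/x)^x$ and the inequalities
\begin{equation}\label{quad}
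i_w(x)\geq2(x-w)^2,\qquad i_w(x)\geq\frac{(x-w)^2}{2\max\{x,w\}},
\end{equation}
\begin{equation}\label{dual}
(x-w)\theta\leq i_w(x)+w(1-w)\theta^2\qquad(|\theta|\leq1).
\end{equation}
Here \eqref{quad} follows from $i_w''(x)=1/(x(1-x))$, and \eqref{dual} from the variational formula for $i_w$ and $e^y\leq1+y+y^2$ ($y\leq1$).

Let $Y$ be a random $\{0,1\}$-vector with mean $W$. We always write $q$ for the relative entropy of $Y$ with respect to the product measure with mean $W$. Passing to a subvector does not increase $q$. For a set $S$ of coordinates, let $Y^S$ be $Y$ with the coordinates in $S$ replaced by their means.

Given an ordering of the coordinates, let $y^e=Y^{\{i:i\geq e\}}$ and
$$\beta_e=\E[Y_e\mid Y_i,\,i<e]-W_e,\qquad\zeta_e=Y_e-W_e-\beta_e,\qquad q_e=i_{W_e}(W_e+\beta_e).$$
The $\zeta_e$ are martingale differences, and $\sum\E q_e=q$ by the chain rule. If $f$ is multilinear and $S$ is a final segment of the ordering, then telescoping and $\E\beta_e=0$ give
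\begin{equation}\label{tel}
\E f(Y)-\E f(Y^S)=\sum_{e\in S}\E\beta_e\theta_e,\qquad\mbox{where }\theta_e=\pa_ef(y^e)-\pa_ef(W).
\end{equation}

Call a polynomial {\em positive} if it is multilinear, of degree at most $d$, with nonnegative coefficients.

\begin{lemma}\label{mom}
Let $\Gamma$ be a random set with $\Pr(S\sub\Gamma)\leq(3p)^{|S|}$ for all $S$, and let $f$ be positive. Suppose that on the event ${\cal E}$ every $F\sub\Gamma$ with $|F|\leq dj$ has $f(F\vee p)\leq z$. Then
$$\Pr({\cal E},\ f(\Gamma)>3^{d+1}z)\leq3^{-j}.$$
\end{lemma}

\begin{proof}
Expand $f(\Gamma)^j$ as a sum over sequences $S_1,\ldots,S_j$ of supports of monomials. On ${\cal E}$ a sequence contributes only if each of its initial unions $F$ has $f(F\vee p)\leq z$. Keep only such sequences and take expectations. Summing over $S_j,\ldots,S_1$ in turn gives a factor at most $3^dz$ each time. Now apply Markov's inequality.
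\end{proof}

Finner's inequality \cite{Fin} says that on a product of measure spaces, if $g_S\geq0$ depends only on the coordinates in $S$ and each coordinate lies in exactly $r$ of the sets $S$, then $\int\prod g_S\leq\prod(\int g_S^r)^{1/r}$, each integral on the right being over the coordinates in $S$. For $0\leq W\leq1$, with $X'$ the analogue of $X$ for $K_{k-1}$, this gives
\begin{equation}\label{fin}
k!X(W)\leq\Big(2\sum W_e^{k-1}\Big)^{k/2},\qquad k!X(W)\leq((k-1)!X'(W))^{k/(k-1)}.
\end{equation}
The first bound, Minkowski's inequality and \eqref{quad} give $s^{2/(k-1)}\leq(n\pi)^{2/(k-1)}+\Phi^{1/(k-1)}$. So by \eqref{srange},
\begin{equation}\label{Philb}
\Phi=\Omega(s^2).
\end{equation}

For an array $u$ write $|u|=\sum u_e$ and $\deg_u(x)=\sum_zu_{xz}$.

\begin{lemma}\label{infl}
For $0\leq u\leq1$ and any pair $xy$,
$$\pa_{xy}X(p+u)\leq C\left(\deg_u(y)+\pi\deg_u(x)+ps+\sqrt{p|u|}\right)^{k-2}.$$
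\end{lemma}

\begin{proof}
Let $w=p+u$, $\gs_1(z)=2u_{yz}$, $\gs_2(z)=pw_{xz}$ and $\gs=\gs_1+\gs_2$. Then $w_{xz}w_{yz}\leq\gs(z)$, and $\gs$ has total mass $|\gs|\leq2\deg_u(y)+p(np+\deg_u(x))$. This settles $k=3$. For $k\geq4$, Finner's inequality bounds the left side by $(\iint w^{k-3}d\gs\,d\gs)^{(k-2)/2}$. Since $w^{k-3}=O(p^{k-3}+u)$, $\gs_1\leq2$ and $\gs_2\leq2p$, the double integral is
$$O(p^{k-3}|\gs|^2+|\gs_1|^2+p|u|).$$
The lemma follows, as $n\pi\leq s$.
\end{proof}

\section{Outline}

This section derives Theorem \ref{free} from four lemmas. Let $\nu$ be the law with density $e^{\phi(X)}/Z$ with respect to $G(n,p)$. For a nonempty set $\cC$ of graphs, let $Y$ have law $\nu(\cdot\,|\,\cC)$ and mean $W$. The relative entropy of $Y$ with respect to $G(n,p)$ equals both $I(W)+q$ and $\E\phi(X(Y))-\log(Z\nu(\cC))$. So Jensen's inequality gives
\begin{equation}\label{basic}
-\log Z\geq J(W)+q-\gl(\E X(Y)-X(W))^++\log\nu(\cC).
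\end{equation}
We look for a $\cC$, not too unlikely, on which $q$ nearly covers the term following it. The first lemma does this for dense graphs.

\begin{lemma}\label{dense}
Let $\kappa=\max\{2,\gl a^{k-2}\}$. The graphs on a given $a$-set can be partitioned into $\exp[O(\kappa^6a\log(2a))]$ {\em classes} so that any random graph $Y$ supported on one class, with mean $W$, satisfies
$$\gl(\E X(Y)-X(W))\leq q/4+O(\kappa^2a).$$
\end{lemma}

If $s>nL^{-kC_0}$, then Theorem \ref{free} follows on taking $a=n$ and applying \eqref{basic} to the likeliest class. So in the rest of this section, and in Sections \ref{Pcell}--\ref{Pslack}, we assume
\begin{equation}\label{sparse}
L^{C_0}\leq s\leq nL^{-kC_0}.
\end{equation}
In particular $1/s$, $s/n$ and $p$ are at most $L^{-C_0}$. We write $x\lesssim y$ if $x\leq L^Cy$ with $C$ {\em independent of $C_0$}. We take $C_0$ large compared with all such $C$.

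A {\em frame} is a partition $[n]=A\cup B\cup V$ with $|A|\leq L^{3k}s$ and $|B|\leq L^9h$, in which $B=\emptyset$ unless \eqref{hub} holds. Think of $A$ as containing any planted cliques, and of $B$ as the hubs. Note that $|V|\sim n$ and $|B|\lesssim s\pi$. Let $R$ be the set of pairs that lie in $A$ or meet $B$, and let $\go=R\vee p$. Each pair outside $R$ has the form $xy$ with $y\in V$ and $x\notin B$.

For a vertex set $U$ let $\go(U)=\prod_{e\sub U}\go_e$ and
$$\ext(U)=\sum\{\go(Q)/\go(U):Q\supseteq U,\ |Q|=k\}.$$
The {\em type} of a set lists the sizes of its intersections with $A,B,V$. Let $U$ have type $(a_0,b_0,r_0)$, and put $u=a_0+r_0$. The number of $Q$ for which $Q\sm U$ has type $(a,b,r)$ is $\lesssim s^{k-|U|}\pi^{b-r}$, and for each of them $\go(Q)/\go(U)=p^{r(u+a)+\binom r2+ar_0}$. Since $k=u+b_0+a+b+r$, their total contribution to $\ext(U)$ is
\begin{equation}\label{ext}
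\lesssim s^{k-|U|}p^{\chi/2},\qquad\chi=b(k-1-r)+r(u+a-b_0)+2ar_0.
\end{equation}
In particular $\ext(U)\lesssim s^{k-|U|}$ whenever $u\geq b_0$.

A nonempty set $\cC$ of graphs is a {\em cell} (for a given frame) if it has the following properties.
\begin{itemize}
\item[(C1)] It is invariant under permutations of $V$ and closed under deletion of edges outside $R$.
\item[(C2)] The graph $G[B]$, the class of $G[A\cup B]$, and the numbers $\ga_v=|N_G(v)\cap V|/|V|$ ($v\in B$) are the same for all $G\in\cC$; and $\ga_v\geq1/(2L^3)$.
\item[(C3)] If $G\in\cC$ and $e\in G\sm R$, then $\gl\pa_eX(G)\leq1$.
\item[(C4)] If $G\in\cC$, then $\gl\pa_eX(G\vee\go)$ is $\lesssim1$ for all pairs $e\not\sub B$, and is $\lesssim\sqrt p+1/s$ for all pairs $e\notin R$.
\end{itemize}
For a cell, let $B_1=\{v\in B:\ga_v\leq1-\sqrt\pi\}$ and $\Delta=\sum_{v\in B_1}(1-\ga_v)$. Thus $\Delta$ measures how far the hubs are from having full degree.

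\begin{lemma}\label{cell}
There is a cell with $-\log\nu(\cC)\lesssim s+\Delta h$.
\end{lemma}

\begin{lemma}\label{comp}
For any cell, $\gl(\E X(Y)-X(W))-q\lesssim s+np^2\Delta^2/h^2$.
\end{lemma}

\begin{lemma}\label{slack}
For any cell with $\Delta\geq32L^3$, we have $\Delta n\lesssim J(W)-\Phi_L$.
\end{lemma}

By \eqref{basic} and Lemmas \ref{cell} and \ref{comp},
$$-\log Z\geq J(W)-L^C(s+\Delta h+np^2\Delta^2/h^2).$$
If $\Delta<32L^3$ this gives Theorem \ref{free}, since $h\leq s$, and $\Delta=0$ unless \eqref{hub} holds. If $\Delta\geq32L^3$, then \eqref{hub} holds, so $h\lesssim n\pi^2\leq np^2$ and $\Delta\lesssim h\lesssim h^2$. The terms involving $\Delta$ are then $\lesssim p^2\Delta n$, which by Lemma \ref{slack} is less than $J(W)-\Phi_L$. So Theorem \ref{free} follows in this case too.

\section{Proof of Lemma \ref{dense}}

Here arrays are symmetric matrices with zero diagonal, $M_x$ is row $x$ of $M$, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. Let $\eps=c/\kappa^2$ with $c$ a small constant. For $0\leq M\leq1$ let $N(M)$ be the matrix with entries $((M^2)_{zz'}/a)^{k-2}$, diagonal included. It is positive semidefinite, with trace at most $a$.

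Dropping its small eigenvalues moves an adjacency matrix by at most $\eps a/4$ in operator norm and leaves a matrix of rank at most $16/\eps^2$. Taking nets for the remaining eigenvalues and eigenvectors, we can thus partition the graphs into $\exp[O(a/\eps^3)]$ sets of diameter at most $\eps a$ in operator norm.

In each of these sets fix a graph $G_0$. Let $P$ be the orthogonal projection on the span of the eigenvectors of $N(G_0)$ with eigenvalue above $\eps a$. Its rank is at most $\min\{a,1/\eps\}$. So the set can be split into at most $(2a+1)^{a/\eps}$ parts, on each of which every vector $PG_x$ varies by at most 1 in Euclidean norm. These parts are the classes.

Let $Y$ be supported on a class, and $\Xi=Y-W$. By convexity,
\begin{equation}\label{close}
\|\Xi\|\leq\eps a,\qquad\|W-G_0\|\leq\eps a,\qquad|P\Xi_x|\leq1\quad\forall x.
\end{equation}
For $1\leq j\leq k-1$ and a sequence $w=(w_1,\ldots,w_{k-1})$ of vertices, put
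$$S_j(w)=\sum_z\prod_{i\leq j}\Xi_{w_iz}\prod_{i>j}W_{w_iz},\qquad\Sigma_j=a^{1-k}\sum_w\E S_j(w)^2,$$
the last sum being over sequences of distinct vertices. The lemma follows from
\begin{equation}\label{d1}
\gl(\E X(Y)-X(W))\leq q/8+O\Big(\kappa^2a+\kappa^2\sum_j\Sigma_j\Big)
\end{equation}
and
\begin{equation}\label{d2}
\Sigma_j=O(a+\eps q).
\end{equation}

\begin{proof}[Proof of \eqref{d1}]
Let $f=\gl X$. For any ordering, \eqref{tel}, \eqref{quad} and $\beta\theta\leq\beta^2/4+\theta^2$ bound the left side by $q/8+\sum\E\theta_e^2$. We average this over the ordering given by independent uniform labels from $[0,1]$.

Given $Y$ and the label $\rho$ of $e$, the coordinates of $y^e$ are independent, so $\theta_e$ has mean $\pa_ef(W+\rho\Xi)-\pa_ef(W)$. One coordinate changes $\theta_e$ by at most $\kappa/a$ if it meets $e$, and by at most $\kappa/a^2$ otherwise. So $\theta_e$ has variance $O(\kappa^2/a)$, and these variances sum to $O(\kappa^2a)$.

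Now write $\pa_ef$ as a sum over sequences of $k-2$ further vertices, and expand the mean. This gives $O(1)$ terms, each having a factor $\Xi$ at one of the further vertices, say $z$. Sum over $z$ first, and bound the factors not involving $z$ by 1. The term is then at most $\gl\sum|S_j(w)|$ for some $j\geq1$, where $w$ has the ends of $e$ in two fixed positions. By Cauchy--Schwarz, the sum over $e$ of the expected squares is at most $\gl^2a^{k-3}\sum_w\E S_j(w)^2\leq\kappa^2\Sigma_j$.
\end{proof}

\begin{proof}[Proof of \eqref{d2}]
Use the colexicographic ordering and write $\Xi=\zeta+\beta$. By \eqref{quad}, $\sum_x\E|\beta_x|^2\leq q$.

Suppose $j\geq2$. At the cost of a factor $j$ we may sum only over $w$ with $w_1>w_2,\ldots,w_j$. Then the pair $w_1z$ comes after $w_2z,\ldots,w_jz$. So the part of $S_j(w)$ obtained by putting $\zeta_{w_1z}$ for $\Xi_{w_1z}$ is a sum of martingale differences, with second moment at most $a$. For the part with $\beta_{w_1z}$, we sum the squares over all $w$ and multiply by $a^{1-k}$. This gives $a^{-1}\sum_x\beta_x^TN'\beta_x$, where
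$$N'_{zz'}=((\Xi^2)_{zz'}/a)^{j-1}((W^2)_{zz'}/a)^{k-1-j}.$$
By \eqref{close}, $\|N'\|_F\leq\|\Xi^2\|_F/a\leq\eps a$. So this part contributes $O(\eps q)$.

For $j=1$ we have $\Sigma_1\leq a^{-1}\sum_x\E\,\Xi_x^TN(W)\Xi_x$. By \eqref{close},
$$\|N(W)-N(G_0)\|_F\leq k\|W^2-G_0^2\|_F/a\leq2k\eps a.$$
So the deterministic matrix $N''=(1-P)N(W)(1-P)$ has norm at most $3k\eps a$ and trace at most $a$. Using $|P\Xi_x|\leq1$ we get
$$\E\,\Xi_x^TN(W)\Xi_x\leq2a+4\E\zeta_x^TN''\zeta_x+4\E\beta_x^TN''\beta_x\leq6a+12k\eps a\,\E|\beta_x|^2,$$
which gives \eqref{d2}.
\end{proof}

\section{Proof of Lemma \ref{cell}}\label{Pcell}

Set $s'=s/L^3$, $M=L^{k+2}s^2$ and $a^*=2M/s'$. For a graph $G$ let $B(G)=\{x:\pi\deg_G(x)>s'\}$. Its members have degree above $n/L^3$. Call $G$ {\em good} if
\begin{itemize}
\item[(i)] $X(G)\leq T/2$;
\item[(ii)] $|B(G)|<L^5h$;
\item[(iii)] for $a^*\leq a\leq2a^*$, every $a$-set spans fewer than $as'/2$ edges;
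\item[(iv)] in case \eqref{hub} holds, every set of at least $n/4$ vertices spans $\Omega(n^{k-2}p^{\binom{k-2}2})$ copies of $K_{k-2}$;
\item[(v)] every non-edge $e$ has $\pa_eX(G)\leq L/\gl_0$.
\end{itemize}

We claim that $G$ is good with $\nu$-probability $1-o(1)$. Since $Z\geq e^{-s^2t}$, the density of $\nu$ is at most $e^{2s^2\ell}$. So for (i)--(iv) it is enough that each fail in $G(n,p)$ with probability at most $e^{-Ls^2}$.

For (i), use Lemma \ref{mom} with $j=\lceil Ls^2\rceil$, noting that $X(F\vee p)\leq(s^2+2|F|)^{k/2}$ by \eqref{fin}. For (ii), with $b=\lceil L^5h\rceil$, the probability is at most
$$n^b(2eL^3p)^{bn/(2L^3)}\leq e^{-bn/(2L^3)}.$$
For (iii) it is at most $\sum_an^a(eap/s')^{as'/2}\leq ne^{-M}$. Property (iv) is trivial for $k=3$. For $k\geq4$, Janson's inequality \cite[Theorem 2.14]{JLR} says that the count in a given set is below half its mean with probability $\exp[-\Omega(\min_{2\leq j\leq k-2}n^jp^{\binom j2})]$. Under \eqref{hub} we have $1\lesssim np^{k-1}$, so the minimum is $n^2p$. As $n+s^2\lesssim n^2p^2$, a union bound over all sets suffices.

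Finally, if $G$ satisfies (i) and $e$ violates (v), then $\nu(G+e)\geq pe^L\nu(G)$, because $L/\gl_0\leq T/2$. Such graphs therefore have total mass at most $n^2e^{-L}/p=o(1)$. This proves the claim.

\mn
{\em Choice of frame.}
For good $G$ let $B=B(G)$. Let $A$ be a largest subset of $[n]\sm B$ that has size less than $a^*$ and spans at least $|A|s'/2$ edges (possibly $A=\emptyset$). By (ii) this defines a frame, and $\ga_v\geq1/(2L^3)$ for $v\in B$.

For a set $F$ of pairs outside $R$, let $\ww(F)$ be the part of $X(F\vee\go)$ that comes from $k$-sets containing a pair from $F$. We assert that
\begin{equation}\label{noext}
\gl\ww(F)\leq|F|/L\qquad\mbox{for all $F\sub G\sm R$ with $|F|\leq M$.}
\end{equation}
Let $F$ be nonempty, and let $A'\neq\emptyset$ be the set of vertices of $V$ that it covers. Suppose all of these have $F$-degree above $s'$. Then $|A'|<a^*$, and $A\cup A'$ spans at least $|A\cup A'|s'/2$ edges. This contradicts either (iii) or the choice of $A$.

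So some $xy\in F$ has $y\in V$, $\deg_F(y)\leq s'$ and $x\notin B$. For $u=R\cup F$ we have $|u|\lesssim s^2$, and all four terms in Lemma \ref{infl} are $O(s')$. Hence
$$\ww(F)-\ww(F-xy)\leq\pa_{xy}X(p+u)\leq s^{k-2}/L^2,$$
and \eqref{noext} follows by induction.

\mn
{\em Choice of the data in} (C2).
There are at most $\exp[L^Cs]$ possibilities for the frame, the class of $G[A\cup B]$ and the $\ga_v$. Fix the choice for which the corresponding good graphs have the largest $\nu$-mass. This determines $\Delta$.

If $\ga_v,\ga_{v'}\geq2/3$, then $v$ and $v'$ have at least $n/4$ common neighbors. So (iv) and \eqref{hub} give $\pa_{vv'}X(G)=\Omega((n\pi/p)^{k-2})>L/\gl_0$, and $vv'\in G$ by (v). At most $3\Delta$ vertices of $B$ have $\ga_v<2/3$. Thus there are at most $2^{3\Delta|B|}$ possibilities for $G[B]$, and again we fix the likeliest.

Keeping the frame fixed, let $\cC_0$ consist of {\em all} graphs that have the chosen data and satisfy (i) and \eqref{noext}. Then $\cC_0$ satisfies (C1) and (C2), and $-\log\nu(\cC_0)\lesssim s+\Delta h$. Imposing (C3) and (C4) preserves (C1) and (C2). It remains to show that each discards only an $o(1)$ fraction of the mass.

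\mn
{\em Property} (C3).
Choose $G$ from $\nu(\cdot\,|\,\cC_0)$. Call $e\in G\sm R$ {\em light} if $\gl\pa_eX(G)\leq1$ and {\em heavy} otherwise, and let $\Gamma$ be the set of light edges. Deleting a set $S$ of light edges keeps $G$ in $\cC_0$ and lowers $\phi(X(G))$ by at most $|S|$. Therefore
\begin{equation}\label{spread}
\Pr(S\sub\Gamma)\leq(ep/(1-p))^{|S|}\leq(3p)^{|S|}.
\end{equation}

By (i) there are at most $d\gl T=dL^{k+1}s^2$ heavy edges. Fix a set $F_1$ of $i$ pairs, with $1\leq i\leq d\gl T$, and let ${\cal E}$ be the event that $F_1$ is the set of heavy edges. Let $f$ be the part of $X$ coming from $k$-sets that contain a pair from $F_1$, with the variables in $R\cup F_1$ set to 1. On ${\cal E}$ we have $f(\Gamma)\geq i/(d\gl)$.

Take $j=\lceil4i\ell\rceil$, so that $i+dj\leq6di\ell\leq M$. On ${\cal E}$, for $F\sub\Gamma$ with $|F|\leq dj$, \eqref{noext} gives
$$f(F\vee p)\leq\ww(F_1\cup F)\leq6di\ell/(\gl L)=o(i/\gl).$$
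So $\Pr({\cal E})\leq n^{-4i}$ by Lemma \ref{mom}. Summing over $F_1$, we find that there is a heavy edge with probability $o(1)$.

\mn
{\em Property} (C4).
Condition further on there being no heavy edge. The proof of \eqref{spread} still applies, now with $\Gamma=G\sm R$. For a pair $e$ use Lemma \ref{mom} with $j=\lceil L\rceil$ and $f(\cdot)=\pa_eX(\go+\cdot)$, whose variables are the pairs outside $R$. For $|F|\leq dj$ we have $f(F\vee p)\leq2^d\pa_eX(p+u)$, where $u=R\cup F$ and $|u|\lesssim s^2$.

If $e=xy$ with $y\notin B$, then $\deg_u(y)\lesssim s$ and $\pi\deg_u(x)\leq s$. If moreover $y\in V$ and $x\notin B$, then $\deg_u(y)\lesssim s\pi+1$ and $\deg_u(x)\lesssim s$. So Lemmas \ref{infl} and \ref{mom} give the bounds in (C4), for all $e$, with probability at least $1-n^23^{-L}$. \qed

\section{Proof of Lemma \ref{comp}}

We first show that variables of small influence can be replaced by their means.

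\begin{prop}\label{small}
Let $Y$ be a random $\{0,1\}$-vector with mean $W$. Let $\go_e\in\{p,1\}$, and assume $\Pr(Y_e=1\mid Y_i,\,i\neq e)\leq3\go_e$. Put $\gs_e=p$ if $\go_e=p$, and $\gs_e=1-W_e$ otherwise. Let $f$ be positive and $\eps\leq1\leq\Lambda$. Suppose that always $\pa_ef(Y\vee\go)\leq\Lambda$ for all $e$, and $\pa_ef(Y\vee\go)\leq\eps$ for $e\in S$. If $\eps\Lambda$ is less than a small constant, then
$$\E f(Y)-\E f(Y^S)\leq q/4+C\sum_{e\in S}\sum_i\gs_e\gs_i\,\E(\pa_e\pa_if(Y\vee\go))^2.$$
\end{prop}

\begin{proof}
Order the coordinates with $S$ last. Below, $e$ ranges over $S$. We have
$$\theta_e=\sum_{i<e}(\zeta_i+\beta_i)f_{ei},\qquad\mbox{where }f_{ei}=\pa_e\pa_if(y^i)\geq0,$$
and $f_{ei}$ is determined by the coordinates before $i$. Both $W$ and $y^i$ are at most $3(Y\vee\go)$, and any positive $g$ satisfies $\sum_iy_i\pa_ig(y)\leq dg(y)$ for $y\geq0$. Hence $|\theta_e|\leq1/8$ and
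\begin{equation}\label{schur}
\sum_i\go_if_{ei}=O(\eps),\qquad\sum_e\go_ef_{ei}=O(\Lambda).
\end{equation}
By \eqref{tel}, and \eqref{dual} with $\theta=8\theta_e$,
$$\E f(Y)-\E f(Y^S)\leq q/8+24\sum_e\gs_e\E\theta_e^2.$$

We treat the two parts of $\theta_e$ separately, using $\gs\leq\go$. By \eqref{quad}, $\beta_i^2\leq6\go_iq_i$. So Cauchy--Schwarz and \eqref{schur} give
$$\sum_e\gs_e\Big(\sum_{i<e}\beta_if_{ei}\Big)^2\leq O(\eps)\sum_e\go_e\sum_if_{ei}\beta_i^2/\go_i=O(\eps\Lambda)\sum_iq_i.$$
The conditional variance of $\zeta_i$ is at most $3\gs_i$ if $\go_i=p$. If $\go_i=1$, it is at most $1-W_i-\beta_i\leq2\gs_i+q_i$, by \eqref{dual} with $\theta=-1$; and in this case $\sum_e\go_ef_{ei}^2=O(\eps\Lambda)$ by \eqref{schur}. Thus
$$\sum_e\gs_e\E\Big(\sum_{i<e}\zeta_if_{ei}\Big)^2\leq3\sum_{e,i}\gs_e\gs_i\E f_{ei}^2+O(\eps\Lambda)q,$$
and the proposition follows.
\end{proof}

Now let $Y$ come from a cell. The pairs in $B$ are constant, and we absorb them into the coefficients. By (C1) and (C3), a pair outside $R$ has conditional probability at most $3p$ given all other pairs. By symmetry, $W$ takes a constant value $p'$ on the pairs in $V$, and $W_{vz}=\ga_v$ for $v\in B$, $z\in V$.

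Write $X=X_0+\cdots+X_k$, where $X_j$ comes from the $k$-sets with exactly $j$ vertices in $A\cup B$. We pass from $Y$ to $W$ in four steps.

\mn
{\em Step} 1. Apply Proposition \ref{small} to $\gl X$, with $S$ the set of pairs outside $R$. The hypothesis is (C4). After this step $X_0$ equals $X_0(W)$. Also $X_1$ is at most $X_1(W)$, since $\binom{\ga_v|V|}{k-1}\leq\ga_v^{k-1}\binom{|V|}{k-1}$.

\mn
{\em Step} 2. Apply the proposition to what has become of $\gl(X_2+\cdots+X_{k-1})$, with $S$ the set of pairs joining $B$ and $V$. By \eqref{ext} we may take $\Lambda\lesssim1$. For $U\in S$ only extensions with $a+b\geq1$ occur, and these have $\chi\geq1$. So we may take $\eps\lesssim\sqrt p$; that is,
\begin{equation}\label{mixed}
\pa_{vz}(X_2+\cdots+X_{k-1})(3\go)\lesssim\sqrt p\,s^{k-2}\qquad(v\in B,\ z\in V).
\end{equation}
After this step $X_2$ is affine in the remaining variables, so has mean $X_2(W)$.

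\mn
{\em Step} 3. Apply the proposition to what has become of $\gl(X_3+\cdots+X_{k-1})$, with $S$ the set of all remaining variables. Now $a+b\geq1$ and $r\geq1$, so again $\chi\geq1$ and $\eps\lesssim\sqrt p$.

\mn
{\em Step} 4. Apply Lemma \ref{dense} to $X_k$. Here $|A\cup B|\lesssim s$ and $\kappa\lesssim1$.

\medskip
The multiples of $q$ from these steps add up to at most $q$, and the other error in Step 4 is $\lesssim s$. For the double sums from Steps 1--3, expand each square as a sum over two $k$-sets, with intersection $U$ say. The mean of a product of $O(1)$ distinct entries of $Y\vee\go$ is at most a constant times the same product for $\go$. So each double sum is at most a constant times
\begin{equation}\label{frob}
\gl^2\sum_U\go(U)\,\ext(U)^2\sum_{e,i}\frac{\gs_e\gs_i}{\go_e\go_i},
\end{equation}
where $e,i$ run over distinct pairs in $U$, neither contained in $B$. Thus $j:=|U|\geq3$ and, in the notation of \eqref{ext}, $u\geq1$.

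If $u\geq b_0$, then $\ext(U)\lesssim s^{k-3}$. Since $\sum_U\go(U)\ext(U)=2^k\ext(\emptyset)\lesssim s^k$, these $U$ contribute $\lesssim s$ to \eqref{frob}.

Suppose $u<b_0$. Then $B\neq\emptyset$, so $1/s\lesssim\pi$. The number of $U$ of a given type is $\lesssim s^j\pi^{b_0-r_0}$, and $\chi\geq-(k-j)(b_0-u)$ in \eqref{ext}. So this type contributes
$$\lesssim s^{4-j}\pi^{b_0-r_0}p^{-(k-j)(b_0-u)}\lesssim s\,\pi^{a_0+2u-3}p^{(j-1)(b_0-u)}.$$
This is at most $s$ unless $a_0=0$ and $r_0=1$, when it is at most $sp^2/\pi\lesssim np^2$.

In that last case $e=vz$ and $i=v'z$ with $v,v'\in B$, and we have not yet used the factor $\gs_e\gs_i=(1-\ga_v)(1-\ga_{v'})$. With it, the sums over $v$ and $v'$ each give $\sum_B(1-\ga_v)\leq\Delta+|B|\sqrt\pi$ in place of $|B|$. Since $|B|\lesssim h\lesssim s\pi$, the bound improves to
$$np^2(\Delta/h+\sqrt\pi)^2\lesssim np^2\Delta^2/h^2+s.$$
This completes the proof. \qed

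\section{Proof of Lemma \ref{slack}}\label{Pslack}

The idea is that a few full hubs are cheaper than many partial ones. We first check that
\begin{equation}\label{partial}
i_p(\ga)\geq t\left(\ga^{k-1}+\ga(1-\ga)/4\right)\qquad\mbox{for }1/(2L^3)\leq\ga\leq1-\sqrt\pi.
\end{equation}
Let $x=1-\ga$. We have $i_p(\ga)\geq\ga t-{\rm Ent}(\ga)$, where Ent is binary entropy. If $x\leq1/(10k)$, then $\ga-\ga^{k-1}\geq0.9(k-2)x$, while
$${\rm Ent}(\ga)\leq x\log(e/x)\leq x(1+(k-2)t/2).$$
If $x>1/(10k)$, then $\ga-\ga^{k-1}\geq\ga x$, while ${\rm Ent}(\ga)\leq\ga\log(2eL^3)\leq\ga xt/2$, since $t\geq C_0\log L$. In each case \eqref{partial} follows.

Replace $W$ by $W\vee p$, which does not increase $J$. Let
$$j=\Big\lceil\sum_{v\in B_1}\ga_v^{k-1}+\frac{\Delta}{16L^3}\Big\rceil,$$
and note that $0\leq|B_1|-j\leq k\Delta$. Form $W'$ by changing $\ga_v$ to 1 for $j$ vertices of $B_1$, and to $p$ for the others. By \eqref{partial},
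$$I(W)-I(W')\geq|V|t\left(\Delta/(16L^3)-1\right)\geq|V|\Delta/(32L^3).$$

On the other hand $X_0$ and $X_k$ are unchanged, and $X_1$ increases by at least
$$\tbinom{|V|}{k-1}p^{\binom{k-1}2}\Delta/(16L^3)\gtrsim\Delta ns^{k-2},$$
where we used \eqref{hub}. By \eqref{mixed}, the decrease in $X_2+\cdots+X_{k-1}$ is $\lesssim\sqrt p\,\Delta ns^{k-2}$. So $X(W')\geq X(W)$, and $J(W)-\Phi_L\geq I(W)-I(W')$. \qed

\section{Proofs of Proposition \ref{var} and Corollary \ref{rate}}\label{Pvar}

We need a rough description of arrays of small cost.

\begin{lemma}\label{struct}
Assume $L\geq\ell^2$ and \eqref{sparse}. If $p\leq W\leq1$, $I(W)\leq s^2t$ and $X(W)\leq m$, then there is a frame for which
$$X(W[A])+\tau\sum_{v\in B}\ga_v^{k-1}\geq X(W)-\mu-O(s^k/L).$$
Here $\ga_v$ is the average of $W_{vz}$ over $z\in V$, and $\ga_v\geq1/(2L^5)$.
\end{lemma}

\begin{proof}
Let $p'=(1+1/L)p$, and let $u$ be $W$ with the entries not exceeding $p'$ set to 0. By \eqref{quad}, $|u|\leq8L^2I(W)\leq L^3s^2$. Take
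$$B=\{x:\pi\deg_u(x)>s/L^5\},\qquad A=\{x\notin B:\deg_u(x)>s/L^5\}.$$
This gives a frame, and the bound on $\ga_v$. By Lemma \ref{infl}, $\pa_eX(W)=O(s^{k-2}/L^5)$ for $e\notin R$. So truncating the entries outside $R$ at $p'$ lowers $X$ by at most $s^k/L$.

The truncated array is at most $2\go$. By \eqref{ext} with $U=\emptyset$, the $k$-sets of types other than $(0,0,k)$, $(k,0,0)$ and $(0,1,k-1)$ contribute $\lesssim\sqrt p\,s^k$. Up to a factor $1+O(1/L)$, these three types contribute at most $\mu$, $X(W[A])$ and $\tau\sum\ga_v^{k-1}$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{var}]
Let $W\geq p$ minimize $J$, and put $x=X(W)$. Suppose first that $x\geq m$, and let $\rho=(m/x)^{1/d}$. Then $X(\rho W+(1-\rho)p)\geq m$, so $\Phi\leq\rho I(W)$ by convexity. Thus
$$I(W)-\Phi\geq((x/m)^{1/d}-1)\Phi\geq\phi(x).$$
(The middle term is concave and increasing in $x$, vanishes at $m$, and exceeds $s^2/L$ at $T$ by \eqref{Philb}.) So in this case $\Phi_L\geq\Phi$.

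We may therefore assume $D:=m-x>0$. Then $I(W)+\gl D=\Phi_L\leq s^2t$, so $D\leq s^kt/L$.

\mn
(a) Since $x\leq\frac12\binom nk$, raising all entries inside a random $r$-set to 1 increases $X$ by at least $\frac12\binom rk$ on average. The least $r$ with $\binom rk\geq2D$ gives $\Phi\leq I(W)+O(t(D^{2/k}+1))$, as required.

\mn
(b) Suppose some change to $W$ increases $X$ by at least $g$ and $I$ by at most $z$, where $\gl g>z$. By minimality of $W$ we must have $g>D$, so $\Phi\leq\Phi_L+z$. We use this in the first two of three cases. Let $L_0=\ell^2$. The exponents $C$ below do not depend on $C_1$, which is chosen last.

\mn
{\em Case} 1: $s>nL_0^{-kC_0}$. Consider raising all entries at one vertex to 1, which costs at most $nt$. Summed over vertices, the increases in $X$ total
$$(n-k+1)X'(W)-kx\geq kx((n-k)/s-1)=\Omega(ns^{k-1}),$$
by \eqref{fin} and \eqref{srange}. So we may take $g=\Omega(s^{k-1})$ and $z=nt\leq s\ell^C$.

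\medskip
Otherwise apply Lemma \ref{struct} with $L_0$ in place of $L$.

\mn
{\em Case} 2: $B=\emptyset$. Then $X(W[A])=\Omega(s^k)$, so $X'(W[A])=\Omega(s^k/|A|)$. Some vertex of $V$ lies in cliques of total weight at most $km/|V|$. Raising its entries to $A$ to 1 gives $g=\Omega(s^k/|A|)$ and $z=|A|t\leq s\ell^C$.

\mn
{\em Case} 3: $B\neq\emptyset$. We show that this is impossible. Here \eqref{hub} holds with $L_0$, so the failure of \eqref{band} means $np^{2k-3}\geq1$. Also $\gl(n\pi)^{k-2}\geq\ell^2$ if $C_1$ is large. Since $W$ is a local minimum of $I-\gl X$,
$$i_p'(W_e)=\gl\pa_eX(W)=\Omega(\gl n^{k-2}p^{d-1})\qquad\forall e.$$
As $I(W)=o(n^2p)$, the set $E$ of pairs with $W_e\leq2p$ has size $\Omega(n^2)$. On $E$ we have $W_e-p=\Omega(p\,i_p'(W_e))$. Hence
$$\sum_{e\in E}(W_e-p)\pa_eX(W)=\Omega(\gl n^{2k-2}p^{2d-1})=\Omega(\ell^2np^{2k-3}\tau)\geq\tau.$$

Choose $\rho\leq1/2$ so that $\rho$ times this sum is $\tau/2$, and lower each $W_e$, $e\in E$, by $\rho(W_e-p)$. Then $X$ falls by at most $\tau/2$. Since $i_p'$ is concave on $[p,2p]$ and vanishes at $p$, $I$ falls by at least $\gl\tau/4=\Omega(n\ell^2)$.

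Now take a vertex lying in cliques of total weight at most $km/n=o(\tau)$, and raise all its entries to 1. This increases $X$ by at least $(1-o(1))\tau$ and $I$ by at most $nt$. Altogether $J$ has decreased, a contradiction.
\end{proof}

For the remaining proofs we note that, for small $p$,
\begin{equation}\label{sq}
i_p(x)\geq tx^2-Cptx\qquad(0\leq x\leq1).
\end{equation}
Indeed, with $y=x(1-x)$ we have ${\rm Ent}(x)\leq y\log(e^2/y)$, so $i_p(x)-tx^2\geq y\log(y/(e^2p))$. This is nonnegative for $2e^2p\leq x\leq1/2$, and at least $-ep$ for $x\geq1/2$. For $x<2e^2p$, \eqref{sq} is trivial. By \eqref{sq}, \eqref{fin} and convexity, in the setting of Lemma \ref{struct},
\begin{equation}\label{cost}
I(W)\geq\tfrac t2(k!X(W[A]))^{2/k}+|V|\sum_{v\in B}i_p(\ga_v)-s^2/L.
\end{equation}

\begin{proof}[Proof of Corollary \ref{rate}]
By Theorem \ref{main}(a) it is enough to estimate $\Phi$. Let $L=n^c$ with $c$ small. Planting a clique on $\lceil(1+C/L)\delta^{1/k}n\pi\rceil$ vertices, or $\lceil(1+C/L)\delta np^{k-1}/k\rceil$ vertices of full degree, gives the upper bound.

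For the lower bound, apply Lemma \ref{struct} to a minimizer, and put $x=X(W[A])/\mu$ and $y=\tau\sum\ga_v^{k-1}/\mu$. Then $x+y\geq\delta-O(1/L)$, and $y=0$ if $np^{k-1}<n^{-\eps}$. By \eqref{cost} and \eqref{sq},
$$\Phi\geq(x^{2/k}/2+y/k-O(1/L))n^2p^{k-1}t.$$
The bound follows by concavity.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{Psharp}

\subsection{Proof of (a)}

Here $\Phi$ misses the freedom to choose where the clique is planted. Let $r=\lfloor n^\eps\rfloor$ with $\eps$ a small constant, and define $p$ by $\mu=\binom rk$. Then $n\pi\sim r$, $s=\Theta(r)$, and \eqref{band} fails.

Fix a set $U$ of $N=\lfloor n/r\rfloor$ vertices. The number $Y$ of copies of $K_r$ in $U$ has
$$\E Y^2/\E Y\leq\sum_{j\geq0}(rNp^{(r-1)/2})^j\leq2,$$
so $\Pr(Y>0)\geq\frac12\binom Nrp^{\binom r2}$. The number of copies of $K_k$ not inside $U$ has mean at least $\mu-1/2$. As $\mu$ is an integer, this number is at least $\mu$ with probability at least $n^{-k}/2$. Both events are increasing, so Harris' inequality gives
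\begin{equation}\label{Psiub}
\Psi\leq\tbinom r2t-(1-2\eps-o(1))r\ell.
\end{equation}

Now let $W$ attain $\Phi$, let $p'=(1+r^{-2})p$, and let $u$ be $W$ with the entries not exceeding $p'$ set to 0. By \eqref{quad}, $|u|\leq r^7$. In the expansion of $X(p'+u)$, consider the terms that use $u$ on $i$ pairs spanning $j$ vertices, where $0<i<d$. These total $O(|u|^in^{k-j}p^{d-i})$. Since $i\leq\binom j2$, we have $n^{k-j}p^{d-i}\leq(n\pi)^kp$, so for small $\eps$ the total is $o(1)$.

Thus $X(u)\geq\binom rk-O(r^{k-2})$, and \eqref{fin} gives $2\sum u_e^2\geq r^2-(k-1)r-O(1)$. By \eqref{sq} and $t\leq2\ell/(k-1)$,
$$\Phi\geq\tbinom r2t-\tfrac{k-2}{k-1}r\ell-O(\ell).$$
With \eqref{Psiub} this proves (a). \qed

\subsection{Proof of (b)}

Here the minimizer has two hubs, and it pays to correlate their neighborhoods. We may assume $\gamma<1/4$. Fix $b<1$ with $b^{k-1}>1/(1+\gamma)$, and let $m=\lceil(2+b^{k-1})\mu\rceil$. Note that $\tau\sim\mu$, $(k!\tau)^{2/k}=kn$ and $s=\Theta(\sqrt n)$. Planting one vertex of full degree and one of degree $(b+o(1))n$ shows $\Phi\leq(1+b+o(1))nt$.

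Let $W$ attain $\Phi$, so $W\geq p$ and $X(W)=m$. Apply Lemma \ref{struct} with $L=\ell^2$. Let $x=X(W[A])/\tau$, and list the $\ga_v$, padded with zeros, as $\ga_1\geq\ga_2\geq\cdots$. Since $i_p(\ga_v)\geq(1-o(1))\ga_vt$, the lemma and \eqref{cost} give
$$x+\sum\ga_i^{k-1}\geq1+b^{k-1}-o(1),\qquad\tfrac k2x^{2/k}+\sum\ga_i\leq\frac{\Phi}{nt}+o(1)\leq1+b+o(1).$$

Put $\rho=\frac k2x^{2/k}+\sum_{i\geq3}\ga_i$. As $\ga_3,x^{2/k}\leq2/3$ and $k\geq6$, we have $x+\sum_{i\geq3}\ga_i^{k-1}\leq\rho/4$. So any limit point of $(\ga_1,\ga_2,\rho)$ satisfies, by convexity and $\rho\leq2$,
$$1+b^{k-1}-\rho/4\leq\ga_1^{k-1}+\ga_2^{k-1}\leq1+((b-\rho)^+)^{k-1}\leq1+b^{k-1}(1-\rho/2).$$
This forces $\rho=0$, and then $(\ga_1,\ga_2)=(1,b)$. Thus $\Phi\sim(1+b)nt$, and there are $v,v'\in B$ with $\ga_v\to1$ and $\ga_{v'}\to b$.

\medskip
We next show that many entries at $v$ and $v'$ are not too close to 1. No entry equals 1, since $i_p'(1)=\infty$ and a small loss in $X$ can be made up elsewhere at linear cost. So there is a multiplier $\gl^*>0$ with $i_p'(W_e)=\gl^*\pa_eX(W)$ for all $e$.

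Let $\tau'=(k-1)\tau/n$ and $y\in\{v,v'\}$. Since $W\geq p$,
\begin{equation}\label{dlb}
\pa_{yz}X(W)\geq(\ga_y^{k-2}-o(1))\tau'\qquad\forall z\in V.
\end{equation}
Some $z\in V$ has $W_{v'z}\leq b+o(1)$, so $\gl^*\tau'\leq(b^{2-k}+o(1))t$.

The cliques inside $V$, together with those formed by the other of $v,v'$ and $k-1$ vertices of $V$, have weight at least $m-(\ga_y^{k-1}+o(1))\tau$. Hence
$$\sum_zW_{yz}\pa_{yz}X(W)\leq(\ga_y^{k-1}+o(1))n\tau'.$$
So \eqref{dlb} is asymptotically an equality for all but $o(n)$ of the $z$ with $W_{yz}\geq1/4$. It follows that there is a $V'\sub V$ of size at least $n/2$ such that, for $z\in V'$ and both choices of $y$, we have $W_{yz}\geq1/4$ and $i_p'(W_{yz})\leq(1+\gamma)t$. In particular $1-W_{yz}=\Omega(p^\gamma)$.

\medskip
Now start from the product measure with mean $W$. Make $vv'$ an edge. For each $z\in V'$, give the pairs $vz$ and $v'z$ covariance $\eps=p^{1+2\gamma}$, keeping their marginals. The four outcomes for such a block had probabilities $\Omega(p^{2\gamma})$. So this is possible, and the relative entropy grows by at most $t+O(n\eps^2p^{-2\gamma})$.

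No clique becomes less likely. Those formed by $v,v'$ and $k-2$ vertices of $V'$ raise the mean of $X$ by $\Omega(\eps n^{k-2}p^{\binom{k-2}2})=\Omega(\eps pm)$.

Finally, treating each remaining pair as a block, resample every block from $G(n,p)$ independently with probability $c\eps p$. For small $c$ the mean of $X$ stays at least $m$. By convexity, the relative entropy is multiplied by at most $1-c\eps p$. Proposition \ref{tilt} now gives
$$\Psi\leq\Phi-\Omega(ntp^{2+2\gamma})+O(np^{2+2\gamma}+s\ell^2).$$
Since $np^{2+2\gamma}=\Theta(s^{2-(4+4\gamma)/(k-1)})$ and this exponent exceeds 1, (b) follows. \qed

\section{Concluding Remarks}\label{CR}

We have not determined the true size of $\Phi-\Psi$ inside the band \eqref{band}. For $k\geq6$, Theorem \ref{sharp}(b) shows that the $c$ of Theorem \ref{main}(a) cannot exceed $4/(k-1)$. Its example has a gap of nearly $np^2$, which matches the term $H$ of Theorem \ref{free}. For $k\leq5$ we always have $H\leq L^Cs$, so the band is needed only for Proposition \ref{var}(b), and we leave open whether it can be removed. The difficulty is that hubs come in whole numbers, so $\Phi$ may rise steeply just after $m$ passes a value at which a hub is completed.

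It would also be interesting to replace $K_k$ by any connected regular graph. For irregular graphs the mean-field formula can already be wrong to first order \cite{CHMS}, so an analogue of Theorem \ref{main} over the whole range would need a different main term.

\end{document}
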